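\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\erm}{\mathrm{ERM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\worst}{\mathrm{worst}}
\newcommand{\DW}{\Delta^{\worst}_{N,m}}
\newcommand{\dW}{\delta^{\worst}_{m}}

\title{A Resampling Proof of the Incentive-Awareness of\\ Empirical Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Empirical Revenue Maximization (ERM) learns a reserve price from $N$ samples, which in practice are bids of agents who prefer a low price. Deng, Lavi, Lin, Qi, Wang and Yan (2020) bounded the expected relative price reduction that can be achieved by changing $m$ of the samples, for bounded and for monotone hazard rate distributions. We give a short proof of their theorem that treats both classes at once. It consists of redrawing a small fraction of the samples and applying Markov's inequality. The resulting rate, $O(m\log N/\sqrt N)$, improves both of their bounds. A variant of the argument removes the logarithm and gives the optimal rate for bounded distributions, which they left open.
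\end{abstract}

\section{Introduction}

A seller facing i.i.d.\ bidders with a regular value distribution $F$ maximizes revenue by a second price auction whose reserve maximizes $p(1-F(p))$ \cite{myerson}. If only samples from $F$ are available, she can maximize the empirical version of this quantity, disregarding the few highest samples. This rule is due to Dhangwatnotai, Roughgarden and Yan \cite{dry}, and Huang, Mansour and Roughgarden \cite{hmr} analyzed its sample complexity.

\begin{definition}[$c$-guarded ERM]
Let $0\le c<1$. On inputs sorted as $y_1\ge\dots\ge y_N$, the algorithm $\erm^c$ returns $y_{i^*}$, where $i^*$ maximizes $i\,y_i$ over $cN<i\le N$. Ties go to the larger index.
\end{definition}

When the samples are past bids, a bidder who supplies some of them may misreport in order to lower the price. Extending a notion of Lavi, Sattath and Zohar \cite{lsz}, Deng et al.\ \cite{deng} measure her influence as follows.

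\begin{definition}[Incentive-awareness measure]
Let $1\le m<N$. For the values $x\in\mathbb R_+^{N-m}$ of the other bidders, put
\[
\dW(x)=\sup_{v_I,\,b_I\in\mathbb R_+^m}\left\{1-\frac{\erm^c(b_I,x)}{\erm^c(v_I,x)}\right\},
\qquad
\DW=\E\big[\dW(x)\big],
\]
where the coordinates of $x$ are drawn independently from $F$.
\end{definition}

We call $F$ \emph{bounded} if it is supported in $[1,D]$; atoms are allowed. We call $F$ \emph{MHR} if it has a density $f$, its support is an interval in $\mathbb R_+$, and the hazard rate $f/(1-F)$ is non-decreasing there. For $m=o(\sqrt N)$ and the ranges of $c$ stated below, the main theorem of \cite{deng} (Theorem~1.3 there) says that
\begin{equation}\label{eq:old}
\DW=O\Big(m\frac{\log^3N}{\sqrt N}\Big)\ \text{ for MHR }F,
\qquad
\DW=O\Big(D^{8/3}m^{2/3}\frac{\log^2N}{N^{1/3}}\Big)\ \text{ for bounded }F.
\end{equation}
We give a short proof of a stronger statement.

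\begin{theorem}[Main]\label{thm:main}
The following bounds hold with absolute constants.
\begin{itemize}
\item If $F$ is MHR and $\frac mN\le c\le\frac1{4e}$, then $\DW=O\big(m\frac{\log N}{\sqrt N}\big)$.
\item If $F$ is bounded and $\frac mN\le c\le\frac1{2D}$, then $\DW=O\big(D^2m\frac{\log N}{\sqrt N}\big)$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} contains \eqref{eq:old}. This is immediate for MHR distributions. For bounded ones, $0\le\DW\le1$ gives $\DW\le(\DW)^{2/3}=O(D^{4/3}m^{2/3}\log^{2/3}N/N^{1/3})$.

The complete proof is in Sections~\ref{sec:facts} and~\ref{sec:main}. Beyond textbook inequalities, the only result it quotes is the Dvoretzky--Kiefer--Wolfowitz inequality. Section~\ref{sec:more}, which is not needed for the theorem, removes the logarithm and gives a matching lower bound for bounded distributions.

\paragraph{Overview of the proof.}
A successful manipulation requires two distant prices whose empirical revenues are both nearly maximal. Redraw each sample with a small probability $\theta$. The law of the sample does not change, so neither does the expected maximal revenue. A seller who keeps her old price loses only $O(\theta\sqrt N)$ on average, so the freedom to switch prices is worth only $O(\theta\sqrt N)$ on average. But that freedom is valuable on a sample with two distant, nearly tied prices, because the noise separates their revenues. By Markov's inequality, such samples are rare.

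\paragraph{Repeated auctions and uniform-price auctions.}
Deng et al.\ \cite[Theorems 2.1 and 3.1]{deng} bound the gain from misreporting in these two settings in terms of $\DW$, so the improved rates carry over to both. For instance, a member of a coalition of $m$ bidders in a uniform-price auction with bounded values gains at most $D\DW$.

\paragraph{Additional related works.}
For $m=1$, convergence of the measure to zero was proved by Lavi et al.\ \cite{lsz} for finite supports and by Yao \cite{yao} for bounded supports. The only earlier proof of \eqref{eq:old} that we know is the original one, which refines Yao's method. It covers a manipulation by a sequence of near-tie events at different scales, cuts the quantile space into short intervals, analyzes each interval by exposing the samples one by one, and takes union bounds. For MHR distributions it then repeats the argument, after locating the optimum through the curvature of the revenue curve. We need none of these steps. We do keep two ideas from \cite{yao,deng}: a manipulation forces a near-tie, and the samples lying between the two prices can break that tie.

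Studying near-maximizers through a perturbation that preserves the law of the process is a known idea for Gaussian processes; see the rotation argument of Chatterjee, Dembo and Ding \cite{cdd}. The Gaussian counterpart of our Main Lemma is a tail bound of Block et al., discussed in \cite[Section 1.2]{ota}. Ota \cite{ota} proves a sharp Gaussian bound in expectation, with no logarithm. Chatterjee and Ray \cite{cr} study the stability of random optimization problems when inputs are resampled. We use none of these results. Our contribution is a direct argument of this kind for the empirical revenue curve.

\section{Useful Facts}\label{sec:facts}

Since $\DW\le1$, we may assume that $N\ge25$ and $m\le\sqrt N$. Then $n=N-m$ is at least $0.8N$. Throughout, $D\ge1$ is a number with $\frac mN\le c\le\frac1{2D}$. For MHR distributions we will take $D=2e$.

\subsection{Facts about $\erm^c$}

For the sample $x=(x_1,\dots,x_n)$, write
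\[
K(p)=|\{i:x_i\ge p\}|,\qquad q(p)=\Pr[x_1\ge p],\qquad M=\max_{0\le p\le D}pK(p).
\]
A price $p\in[0,D]$ is a \emph{candidate} if $p(K(p)+m)\ge M$. The sample is \emph{tame} if
\begin{equation}\label{eq:tame}
M>N/2,\qquad\text{and}\qquad p(K(p)+m)\le N/2\ \text{ whenever }D<p\le\max_ix_i .
\end{equation}
In a tame sample every candidate exceeds $1/2$, because $K(p)+m\le N$.

\begin{claim}\label{cl:cand}
If $x$ is tame, then $\erm^c(b_I,x)$ is a candidate for every $b_I\in\mathbb R_+^m$.
\end{claim}

\begin{proof}
Sort $(b_I,x)$ as $y_1\ge\dots\ge y_N$ and let $p=y_{i^*}$ be the output. Let $p^*\le D$ attain $M$, and put $k=K(p^*)$. Then $y_k\ge p^*$ and $k\ge M/D>cN$, so $\erm^c$ considers the index $k$. Hence
\[
p(K(p)+m)\ge i^*y_{i^*}\ge ky_k\ge M>N/2 .
\]
As $i^*>cN\ge m$, some $x_i$ is at least $p$. So \eqref{eq:tame} forces $p\le D$.
\end{proof}

\subsection{Concentration and Anti-Concentration Inequalities}

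Let $Z=\sup_p|K(p)-nq(p)|$. The Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{massart} states that $\Pr[Z>t]\le2e^{-2t^2/n}$ for every distribution and every $t>0$. Integrating over $t$ gives $\E Z\le2\sqrt N$. We also need a standard fourth moment estimate (cf.\ \cite{berger}).

\begin{lemma}\label{lem:anti}
Let $W$ be a finite sum of independent random variables, each confined to an interval of length $a>0$. If $W$ has variance $\sigma^2\ge a^2$, then $\E|W|\ge\sigma/4$.
\end{lemma}

\begin{proof}
Let $V=W-\E W$. Expanding the fourth power gives $\E V^4\le3\sigma^4+a^2\sigma^2\le4\sigma^4$. By H\"older's inequality $\sigma^2\le(\E|V|)^{2/3}(\E V^4)^{1/3}$, so $\sigma/2\le\E|V|\le2\E|W|$.
\end{proof}

\section{Main Proof: Upper Bounds on the Measure}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}[Main Lemma]\label{lem:main}
For every distribution $F$ on $(0,\infty)$ and every $\eta\in(0,1)$,
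\[
\Pr\big[x\text{ is tame and }\dW(x)>\eta\big]\le\frac{2^{15}D^2m}{\eta\sqrt N}.
\]
\end{lemma}

We have $\DW=\int_0^1\Pr[\dW(x)>\eta]\,\dd\eta$. Using the lemma for $\eta\ge1/N$, we obtain
\[
\DW\le\Pr[x\text{ is not tame}]+\frac1N+\frac{2^{15}D^2m\ln N}{\sqrt N}.
\]
If $F$ is bounded, every sample is tame: $M\ge K(1)=n>N/2$, and the second condition in \eqref{eq:tame} is vacuous. If $F$ is MHR, we take $D=2e$, so that $\frac1{2D}=\frac1{4e}$. Multiplying all values by a constant does not affect $\DW$, and $F$ is continuous, so we may assume that $q(2)=1/e$. Since $m^2/N\le m/\sqrt N$, the next lemma completes the proof of the theorem.

\begin{lemma}\label{lem:mhr}
If $F$ is MHR, $q(2)=1/e$ and $D=2e$, then $\Pr[x\text{ is not tame}]=O(m^2/N)$.
\end{lemma}

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:main})}\label{sec:proofmain}

Let $\eta_0=2^{14}Dm^2/N$. If $\eta<\eta_0$, the claimed bound exceeds $1$, because $m\le\sqrt N$. So let $\eta\ge\eta_0$, and put $\theta=\eta_0/(2\eta)\le1/2$.

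Form $x'$ from $x$ by replacing each coordinate, independently with probability $\theta$, by a fresh draw from $F$. Define $K'$ and $M'$ from $x'$ as $K$ and $M$ were defined from $x$, and write $\E'$ for expectation given $x$. For every $p\in[0,D]$,
\begin{equation}\label{eq:drift}
\E'[pK'(p)]=pK(p)+\theta p\big(nq(p)-K(p)\big)\ge pK(p)-\theta DZ .
\end{equation}
Consider the following function of $x$:
\[
Y=\E'[M']-M+\theta DZ .
\]
Applying \eqref{eq:drift} to a price that attains $M$ shows that $Y\ge0$. Since $x'$ and $x$ have the same law, $\E Y=\theta D\,\E Z\le2\theta D\sqrt N$.

\begin{claim}\label{cl:large}
If $x$ is tame and $\dW(x)>\eta$, then $Y\ge m/2$.
\end{claim}

The lemma follows from this claim by Markov's inequality, since $2\E Y/m\le4\theta D\sqrt N/m=2^{15}D^2m/(\eta\sqrt N)$.

\begin{proof}[Proof of Claim~\ref{cl:large}]
Fix such an $x$. By Claim~\ref{cl:cand} there are candidates $a,b$ with $b<(1-\eta)a$. Both $aK(a)$ and $bK(b)$ are at least $M-ma$. Put $W=bK'(b)-aK'(a)$. Then
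\[
M'\ge\max\{aK'(a),\,bK'(b)\}=\tfrac12\big(aK'(a)+bK'(b)\big)+\tfrac12|W| .
\]
Taking $\E'$ and using \eqref{eq:drift} for $a$ and $b$, we get
\begin{equation}\label{eq:option}
Y\ge\tfrac12\E'|W|-ma .
\end{equation}

Next, many samples lie in each of $[a,\infty)$ and $[b,a)$. Every candidate $p$ has $K(p)+m\ge M/D>N/(2D)$. Also, $aK(a)\le M\le b(K(b)+m)$ implies $K(b)-K(a)\ge\eta(K(b)+m)-m$. Since $\eta\ge4Dm/N$, it follows that
\begin{equation}\label{eq:many}
\min\{K(a),\ K(b)-K(a)\}\ge\frac{\eta N}{2D}-m\ge\frac{\eta N}{4D}.
\end{equation}

Now write $W=\sum_ig(x_i')$, where $g$ equals $0$ on $[0,b)$, $b$ on $[b,a)$, and $b-a$ on $[a,\infty)$. Given $x$, the terms are independent and lie in $[b-a,b]$. Let $\mu$ be the mean of $g$ under $F$. Conditioning on whether $x_i$ is replaced shows that the $i$th term has variance at least $\theta(1-\theta)(g(x_i)-\mu)^2$. One of the numbers $b$ and $b-a$ is at distance at least $a/2$ from $\mu$. So by \eqref{eq:many}, the variance of $W$ given $x$ satisfies
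\begin{equation}\label{eq:var}
\sigma^2\ge\frac\theta2\cdot\frac{\eta N}{4D}\cdot\frac{a^2}4=(16ma)^2 .
\end{equation}
Lemma~\ref{lem:anti} gives $\E'|W|\ge4ma$, and \eqref{eq:option} gives $Y\ge ma\ge m/2$.
\end{proof}

\subsection{Analysis for MHR Distributions (Proof of Lemma~\ref{lem:mhr})}

The function $-\ln q$ is the integral of the hazard rate, so it is convex. It equals $0$ at $0$ and $1$ at $2$. Hence $q(p)\le e^{-p/2}$ for $p\ge2$. Integrating this tail bound gives
\[
\E x_1^2\le4+16/e<10,\qquad \E\big[x_1\mathbf 1[x_1>D]\big]\le(2e+2)e^{-e}<0.491 .
\]
We apply Chebyshev's inequality three times.
\begin{itemize}
\item The variable $2K(2)$ has mean $2n/e>0.58N$ and variance at most $N$. So $M\ge2K(2)>N/2$, except with probability $O(1/N)$.
\item The sum $S=\sum_ix_i\mathbf 1[x_i>D]$ has mean at most $0.491N$ and variance at most $10N$. So $S\le0.495N$, except with probability $O(1/N)$.
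\item We have $m\max_ix_i\le0.005N$, except with probability $n\,\E x_1^2\,(200m/N)^2=O(m^2/N)$.
\end{itemize}
If $D<p\le\max_ix_i$, then $p(K(p)+m)\le S+m\max_ix_i$. So the three events together imply \eqref{eq:tame}. \qed

\section{More Discussions on the Rate}\label{sec:more}

\subsection{Removing the Logarithm}

The logarithm comes from integrating $1/\eta$. It disappears if the perturbation moves each sample only a short distance.

\begin{proposition}\label{prop:nolog}
Both bounds of Theorem~\ref{thm:main} hold without the factor $\log N$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_n$ be independent and uniform on $(0,1]$, viewed as a circle. Generate the sample as $x_i=\sup\{p:q(p)\ge u_i\}$, so that $x_i\ge p$ exactly when $u_i\le q(p)$. Fix $\eta\in[\eta_0,1)$, keep $\theta$ as in Section~\ref{sec:proofmain}, and put $h=\eta/(8D)$. Note that $hn\ge1$. Let
\[
Z_h=\sup_t\Big|\,|\{i:u_i\in(t-h,t]\}|-hn\,\Big| .
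\]
Every arc $(t-h,t]$ lies in one of the $\lceil1/h\rceil$ long arcs $((j-1)h,(j+1)h]$. Given the number $B$ of points in a long arc, these points are i.i.d.\ uniform in it. By the DKW inequality, the largest deviation from $B/2$ among the counts of its subarcs of length $h$ then has fourth moment $O(B^2)$. As $B$ is binomial with mean $2hn\ge2$, both $\E B^2$ and $\E(B-2hn)^4$ are $O((hn)^2)$. Summing over the long arcs gives $\E Z_h^4=O(hn^2)$, so $\E Z_h=O(\eta^{1/4}\sqrt N)$.

Now form $x'$ by moving each $u_i$ to $u_i+h$ (mod $1$), independently with probability $\theta$, and let $\E'$ condition on $u$. Again $x'$ has the law of $x$. Moving $u_i$ changes its indicator of $(0,t]$ by $\mathbf 1[u_i\in(-h,0]]-\mathbf 1[u_i\in(t-h,t]]$. So $\E'[pK'(p)]\ge pK(p)-2\theta DZ_h$ for $p\in[0,D]$. Define $Y$ with $2Z_h$ in place of $Z$. As before, $Y\ge0$ and $\E Y=2\theta D\,\E Z_h$.

Suppose that $x$ is tame, $\dW(x)>\eta$ and $Z_h\le hn/4$. Choose $a,b$ as before; \eqref{eq:option} and \eqref{eq:many} still hold. By \eqref{eq:many}, each of the arcs $(0,q(a)]$ and $(q(a),q(b)]$ contains at least $2hN>hn+Z_h$ points, so each is longer than $h$. Therefore, moving a point of $(q(a)-h,q(a)]$ changes its term of $W$ from $b-a$ to $b$. There are at least $3hn/4\ge\eta N/(16D)$ such points, and each contributes $\theta(1-\theta)a^2$ to the variance. Thus \eqref{eq:var} holds, and again $Y\ge m/2$.

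Markov's inequality for $Z_h$ and for $Y$ now gives
\[
\Pr\big[x\text{ is tame and }\dW(x)>\eta\big]\le\frac{4\E Z_h}{hn}+\frac{4\theta D\,\E Z_h}{m}=O\Big(\frac{D^2m}{\eta^{3/4}\sqrt N}\Big).
\]
Integrating over $\eta\ge\eta_0$ gives $O(D^2m/\sqrt N)$. Smaller $\eta$ contribute at most $\eta_0=O(Dm/\sqrt N)$, and samples that are not tame contribute $O(m/\sqrt N)$.
\end{proof}

\subsection{A Lower Bound on $\DW$}

Lower bounds of order $1/\sqrt N$ for two-point distributions appear in \cite{lsz,deng}. The example of Lavi et al.\ also shows that the factor $m$ is necessary.

\begin{proposition}\label{prop:lower}
Let $F$ be uniform on $\{1,2\}$, $m\le\sqrt N$ and $\frac mN\le c\le\frac14$. Then $\DW=\Omega(m/\sqrt N)$.
\end{proposition}

\begin{proof}
Suppose that $N/2-m<K(2)\le N/2$. Adding $m$ bids equal to $2$ yields the price $2$, and adding $m$ bids equal to $1$ yields the price $1$. So $\dW(x)\ge1/2$. This range contains $m$ integers, all within $m/2$ of the mean $n/2$ of the binomial variable $K(2)$. By Stirling's formula, each has probability $\Omega(1/\sqrt N)$.
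\end{proof}

For every fixed $D\ge2$ and all $m\le\sqrt N$, the worst case of $\DW$ over bounded distributions is therefore $\Theta(m/\sqrt N)$. This closes the gap left open in \cite[Section 4.2]{deng}. We do not determine the optimal dependence on $D$ or the optimal rate for MHR distributions.

\end{document}
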